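\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathfrak R}
\newcommand{\BB}{\mathfrak B}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gp}{Gp}
\DeclareMathOperator{\PGL}{PGL}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hyperelliptic jacobians with big monodromy]{Two-dimensional families of hyperelliptic jacobians with finitely many exceptional members}
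\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finitely generated field with $\operatorname{char}K\ne2$ and let $u\in K[x]$ be separable of degree $2g\ge6$. Zarhin proved that the jacobian of $y^2=(x-t_1)(x-t_2)u(x)$ has big monodromy if $u$ has symmetric or alternating Galois group and $t_1\equiv t_2$ modulo a suitable prime. We obtain this conclusion for all but finitely many pairs $(t_1,t_2)\in K^2$, for every irreducible $u$ whose roots admit no Galois-equivariant involution preserving cross-ratios modulo squares. This covers all primitive Galois groups, and it determines exactly the fields $K[x]/(u)$ for which finiteness always holds. For number fields and $g\ge7$ we also remove the irreducibility.
\end{abstract}

\maketitle

\section{Statements}

Throughout, $K$ is a field with $\operatorname{char}K\neq2$, $\bar K$ is an algebraic closure, and $\Gal(K)=\Aut(\bar K/K)$. We fix a separable polynomial $u\in K[x]$ of degree $n=2g\ge6$, with set of roots $\RR$, splitting field $L=K(\RR)$ and Galois group $\Gal(u)$. A \emph{pair} means an element $t=(t_1,t_2)\in K^2$ with $(t_1-t_2)u(t_1)u(t_2)\ne0$. It defines the genus $g$ curve
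$$C_t:\ y^2=(x-t_1)(x-t_2)u(x),$$
whose jacobian we denote by $J_t$.

For a principally polarized abelian variety $X$ over $K$, let $\End(X)$ be its ring of $\bar K$-endomorphisms and $X_m$ its group of $m$-torsion points. The image $G_{\ell,X,K}$ of $\Gal(K)$ on the Tate module $T_\ell(X)$ lies in the group $\Gp(T_\ell(X))$ of symplectic similitudes. If $K$ is finitely generated over its prime field, we say that $X$ has \emph{big monodromy} when the following three properties hold.
\begin{itemize}
\item[(M1)] $\End(X)=\Z$.
\item[(M2)] $G_{\ell,X,K}$ is open in $\Gp(T_\ell(X))$ for every prime $\ell\ne\operatorname{char}K$.
\item[(M3)] For each finite extension $K'/K$ and all large $\ell$, the group $G_{\ell,X,K'}$ contains $\Sp(T_\ell(X))$, and it equals $\Gp(T_\ell(X))$ if $\operatorname{char}K=0$.
\end{itemize}
A pair $t$ is \emph{exceptional} if $J_t$ does not have big monodromy.

Our starting point is the following result of Zarhin \cite[Th. 1.3]{Z}.

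\begin{thm}[Zarhin]\label{zar}
Suppose that $\Gal(u)$ is $\mathbf S_{2g}$ or $\mathbf A_{2g}$. Let $v$ be a discrete valuation of $K$, of residue characteristic $\ne2$, such that $u$ is integral at $v$ with unit leading coefficient and unit discriminant. If $t_1,t_2$ are integral at $v$, $v(t_1-t_2)>0$ and $v(u(t_1))=v(u(t_2))=0$, then $\End(J_t)=\Z$. If moreover $K$ is finitely generated, then $J_t$ has big monodromy.
\end{thm}

We want to dispense with both the large Galois group and the congruence. There is one evident obstruction. Call an involution $\iota\in\PGL_2(K)$ with $\iota(\RR)=\RR$ a \emph{symmetry} of $u$. If $t_2=\iota(t_1)$, then $\iota$ lifts to an automorphism of $C_t$ that does not act on $J_t$ as $\pm1$. So every such pair is exceptional. Our hypothesis excludes a weak form of this obstruction. Put
$$[a,b;c,d]=\frac{(a-c)(b-d)}{(a-d)(b-c)}.$$

\begin{defn}\label{quasi}
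A \emph{quasi-symmetry} of $u$ is an involution $\tau$ of the set $\RR$ with the following properties.
\begin{itemize}
\item[(a)] $\tau$ commutes with $\Gal(u)$ and fixes at most two roots.
\item[(b)] If $\alpha,\beta,\gamma,\delta$ are distinct roots moved by $\tau$ and $\{\tau\alpha,\tau\beta\}\cap\{\gamma,\delta\}=\emptyset$, then $[\alpha,\beta;\gamma,\delta]/[\tau\alpha,\tau\beta;\tau\gamma,\tau\delta]$ is a square in $L$.
\end{itemize}
\end{defn}

Every symmetry is a quasi-symmetry. When $u$ is irreducible, the involutions satisfying (a) have no fixed points and correspond to the $K$-automorphisms of order $2$ of $K[x]/(u)$. Here is the main theorem.

\begin{thm}\label{main}
Let $K$ be finitely generated, $g\ge3$ and $u$ irreducible.
\begin{itemize}
\item[(i)] If $u$ has no quasi-symmetry, then $J_t$ has big monodromy for all but finitely many pairs $t\in K^2$.
\item[(ii)] In any case, $\End(J_t)$ has rank at most $2$ for all but finitely many pairs.
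\end{itemize}
\end{thm}

Symmetries show that the bound in (ii) cannot be lowered. The next statement shows that (i) gives the best possible condition in terms of the Galois group alone.

\begin{cor}\label{sharp}
Let $K$ be infinite and finitely generated, and let $F/K$ be a separable field extension of degree $2g\ge6$. The following are equivalent.
\begin{itemize}
\item[(i)] Every $u$ with $K[x]/(u)\cong F$ has only finitely many exceptional pairs.
\item[(ii)] $F/K$ has no automorphism of order $2$.
\end{itemize}
In particular, every $u$ with primitive Galois group has only finitely many exceptional pairs.
\end{cor}

Over number fields we can allow any Galois group, even the trivial one.

\begin{thm}\label{general}
Let $K$ be a number field and let $u\in K[x]$ be any separable polynomial of degree $2g\ge14$ without quasi-symmetries. Then $J_t$ has big monodromy for all but finitely many pairs $t\in K^2$.
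\end{thm}

An individual pair can be tested at a single prime, as in Theorem \ref{zar}.

\begin{thm}\label{explicit}
Let $u$ be irreducible and let $v$ be a valuation as in Theorem \ref{zar}. Write $t_j=r_j/s_j$ with $\min(v(r_j),v(s_j))=0$, and put
$$U_j=s_j^{2g}u(t_j),\qquad D=r_1s_2-r_2s_1.$$
Suppose that $v(U_1)>v(D)$ and that one of the following holds:
\begin{itemize}
\item[(i)] $u$ has no quasi-symmetry;
\item[(ii)] $v(D)>0$;
\item[(iii)] the rational number $v(U_2)/v(U_1)$ is not a $2$-adic unit.
\end{itemize}
Then $\End(J_t)=\Z$. If $K$ is finitely generated, then $J_t$ has big monodromy.
\end{thm}

\begin{rem}
Quasi-symmetries are rare for every Galois group. Fix an \'etale algebra $F$ of degree $n$ over a number field $K$, and let $u$ run over the minimal polynomials of its generators. The roots are linear coordinates on $F\otimes_KL$. Let $\tau$ satisfy (a), and let $\alpha,\beta,\gamma$ lie in three different two-element orbits of $\tau$. The function $[\alpha,\tau\alpha;\beta,\gamma]/[\tau\alpha,\alpha;\tau\beta,\tau\gamma]$ has a simple zero along $\alpha=\beta$. Hence the generators excluded by Theorems \ref{main}(i) and \ref{general} form a thin subset of $F\cong K^n$ (use \cite[Prop. 3.2.1]{Serre}).
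\end{rem}

\begin{ex}
Let $K=\Q$, $g=3^k\ge3$ and $u=x^{2g}+3x^g+3$. This polynomial is Eisenstein at $3$, is separable modulo all other primes, and has solvable Galois group. Since $u\equiv(x^g-1)(x^g-3)\bmod7$, it has exactly three roots in $\Q_7$. A quasi-symmetry would permute them without fixed points, so there is none.

We claim that \emph{$J_t$ has big monodromy for all distinct $t_1,t_2\in\Q$ with $\{t_1,t_2\}\ne\{0,-1\}$}. Write $t_j=r_j/s_j$ in lowest terms and let $H=\max_j(|r_j|,|s_j|)$. The integer $U_j$ is odd and not divisible by $9$; let $m_j$ be its prime-to-$3$ part. If $t$ is exceptional, then $m_1$ and $m_2$ divide $D$ by Theorem \ref{explicit}. As $A^2+3AB+3B^2\ge\max(A^2,B^2)/4$, we get
$$H^{2g}/12\le\max(m_1,m_2)\le2H^2.$$
So $H=1$, or $H=2$ and $g=3$. The second case is impossible, because $t_j=2,-2,\frac12,-\frac12$ give $m_j=91,43,217,169$. Finally, $t_j=1$ gives $m_j=7>2$.
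\end{ex}

\begin{ex}\label{exception}
The finitely many exceptions in Theorem \ref{main}(i) cannot be avoided, even under Zarhin's congruence. Let $K=\Q$, $P=x^3-75x$, $u=P^2+3P+3$ and $t=(10,-10)$. Then $u$ is Eisenstein at $3$ and has exactly one root in $\Q_7$, so it has no quasi-symmetry. All the local conditions of Theorem \ref{zar} hold at $5$. But $P^2-250^2=(x^2-25)^2(x^2-100)$, so $C_t$ covers the genus one curve $Y^2=(P^2-250^2)(P^2+3P+3)$.
\end{ex}

\begin{rem}
If $\operatorname{char}K=0$, $g\ge5$ and $\Gal(u)\supset\mathbf A_{2g}$, then (M1) and (M2) hold for all pairs \cite{Z2}. For other Galois groups, finiteness was known along curves in the $t$-plane, by the work of Ellenberg, Elsholtz, Hall and Kowalski \cite{EEHK} and of Cadoret and Tamagawa \cite{CT}. These authors apply the Mordell conjecture to covers of the base; on a surface that method would need the Bombieri--Lang conjecture. On the whole plane the exceptional pairs were known to be sparse \cite{Masser,LSTX}.

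The closest predecessor of Theorem \ref{explicit} is a result of Yelton \cite[Th. 1.2]{Yelton} for irreducible $u$ over a number field. It uses two auxiliary primes, one dividing $u(t_1)$ and one dividing $t_1-t_2$. (Symmetries show that a further condition is needed there, for example that the first prime does not divide $u(t_2)$.) From his paper we take the ideas of reducing inertia operators modulo $2$, of conjugating them by $\Gal(u)$, and of producing suitable primes by Faltings' theorem. The use of a degenerate fibre follows Hall \cite{Hall} and Zarhin \cite{Z}. The main new difficulty is that $t_1$ and $t_2$ may meet roots of $u$ at exactly the same primes, so that these primes yield no transvection.
\end{rem}

Section \ref{two} explains how endomorphisms produce quasi-symmetries. Section \ref{local} describes the inertia action and reduces big monodromy to (M1). Section \ref{units} shows that almost every pair has a suitable prime of bad reduction. Theorems \ref{main} and \ref{explicit} and Corollary \ref{sharp} are proved in Section \ref{irred}. Sections \ref{elliptic} and \ref{red} contain the proof of Theorem \ref{general}, and Section \ref{conclude} records what remains open.

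\section{Points of order 2 and 4}\label{two}

Fix a pair $t$ and put $X=J_t$, $T=T_2(X)$ and $\BB=\RR\cup\{t_1,t_2\}$. We write $\la\ ,\ \ra$ for the Weil pairings, in additive notation, and $\dagger$ for the Rosati involution. A bar denotes reduction to $T/2T=X_2$. For a vector $z$, let $N_z$ be the operator $z'\mapsto\la z',z\ra z$.

Recall that $X_2$ is the group of even subsets of $\BB$ modulo complementation, and that the pairing is the parity of the intersection. Put
$$e_\alpha=\{t_1,\alpha\},\qquad f_\alpha=\{t_2,\alpha\},\qquad w=\{t_1,t_2\}=e_\alpha+f_\alpha\qquad(\alpha\in\RR).$$
A statement in square brackets will stand for its truth value in $\F_2$. Then
\begin{equation}\label{pairing}
\la e_\alpha,e_\beta\ra=\la f_\alpha,f_\beta\ra=[\alpha\ne\beta],\qquad\la e_\alpha,f_\beta\ra=[\alpha=\beta].
\end{equation}
So $(e_\alpha)$ and $(f_\alpha)$ are dual bases, and $\Gal(u)$ permutes each of them. An element $\sigma\in\Gal(L)$ acts on $T$ as $1+2Y_\sigma$ with $Y_\sigma\in\End(T)$. The following formula is standard in $2$-descent; compare \cite{Schaefer}.

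\begin{lem}\label{kummer}
Let $a,b,c,d\in\BB$ be distinct and $\sigma\in\Gal(L)$. Then $\la\bar Y_\sigma\{a,b\},\{c,d\}\ra=0$ if and only if $\sigma$ fixes $\sqrt{[a,b;c,d]}$.
\end{lem}

\begin{proof}
Put $P_a=(a,0)$, and so on. The function $F=(x-c)/(x-d)$ has divisor $2(P_c-P_d)$, and $F(P_a-P_b)=[a,b;c,d]$. Choose a divisor $\Delta$ avoiding $P_c,P_d$ with $2\Delta=P_a-P_b+\operatorname{div}G$. By Weil reciprocity, $\rho=F(\Delta)/G(P_c-P_d)$ is a square root of $[a,b;c,d]$. The divisor $\sigma\Delta-\Delta$ represents $\bar Y_\sigma\{a,b\}$, and its double is $\operatorname{div}(\sigma G/G)$. Its Weil pairing with $P_c-P_d$ is therefore
$$F(\sigma\Delta-\Delta)\big/(\sigma G/G)(P_c-P_d)=\sigma(\rho)/\rho.\qedhere$$
\end{proof}

Given an involution $\tau$ of $\RR$, extend it to $\BB$ by exchanging $t_1$ and $t_2$. The resulting automorphism $\hat\tau$ of $X_2$ is self-adjoint and exchanges $e_\alpha$ with $f_{\tau\alpha}$.

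\begin{lem}\label{squares}
Suppose that $\tau$ moves at least six roots. Let $T'\subset T$ be a $\Gal(L)$-stable submodule whose image in $X_2$ contains all two-element sets of moved roots. Let $\psi\in\End(X)\otimes\Q_2$ satisfy
$$\psi T'\subset T',\qquad\overline{\psi z}=\hat\tau\bar z\quad(z\in T'),$$
and suppose that $\Q_2+\Q_2\psi$ is stable under $\Gal(L)$ and $\dagger$. Then $\tau$ has property \emph{(b)} of Definition \ref{quasi}.
\end{lem}

\begin{proof}
Take moved roots $\alpha,\beta,\gamma$ in three different orbits. Pairing $\{\alpha,\beta\}$ with $\{\alpha,\gamma\}$ and with $\{\tau\alpha,\gamma\}$ shows that the forms $\la\cdot,\cdot\ra$ and $\la\hat\tau\cdot,\cdot\ra$ are linearly independent on $\bar T'$. Put $\mathcal O=\Z_2+\Z_2\psi$. It follows that any $\eta\in\Q_2+\Q_2\psi$ with $\la\eta T',T'\ra\subset2\Z_2$ lies in $2\mathcal O$. This applies to $\psi^\dagger-\psi$, and to $\sigma\psi\sigma^{-1}-\psi$ for $\sigma\in\Gal(L)$.

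Write $\sigma\psi\sigma^{-1}-\psi=2\theta$ with $\theta\in\mathcal O$. Then $Y_\sigma\psi-\psi Y_\sigma=\theta\sigma$, so for $z,z'\in T'$ we have
$$\la Y_\sigma\psi z,\psi z'\ra=\la Y_\sigma z,\psi^\dagger\psi z'\ra+\la\theta\sigma z,\psi z'\ra .$$
Let $\bar z=\{\alpha,\beta\}$ and $\bar z'=\{\gamma,\delta\}$ be as in (b). Then $\la\bar z,\bar z'\ra=\la\bar z,\hat\tau\bar z'\ra=0$, so the last term is even. Also $\psi^\dagger\psi z'\equiv z'\bmod2T$. Hence $\la\bar Y_\sigma\hat\tau\bar z,\hat\tau\bar z'\ra=\la\bar Y_\sigma\bar z,\bar z'\ra$ for every $\sigma\in\Gal(L)$, and Lemma \ref{kummer} gives (b).
\end{proof}

\section{Semistable reduction with toric dimension at most two}\label{local}

A discrete valuation $v:L^*\twoheadrightarrow\Z$ is \emph{good} if its residue characteristic is not $2$ and all cross-ratios of four distinct roots are units. In that case there is a coordinate on $\PP^1_L$, unique up to an integral change, in which the roots have distinct reductions. For distinct points with primitive homogeneous coordinates $(p_0:p_1)$ and $(q_0:q_1)$ in this system, put $(p\cdot q)=v(p_0q_1-p_1q_0)$. Among the three numbers attached to three points, the minimum occurs at least twice. We have
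\begin{equation}\label{valcr}
v([a,b;c,d])=(a\cdot c)+(b\cdot d)-(a\cdot d)-(b\cdot c).
\end{equation}
For $\alpha\in\RR$ put
$$a_\alpha=(t_1\cdot\alpha),\qquad b_\alpha=(t_2\cdot\alpha),\qquad m_\alpha=a_\alpha-b_\alpha.$$
Thus $v([t_1,t_2;\alpha,\beta])=m_\alpha-m_\beta$. At most one $a_\alpha$ and at most one $b_\alpha$ is nonzero.

We call $v$ \emph{nodal} for $t$ if some $m_\alpha$ is nonzero. Its \emph{type} is then $(\alpha,\beta)$, where $m_\alpha>0>m_\beta$. If one of these two roots does not exist, we write $*$ in its place.

A \emph{twin} is a subset $P=\{p,q\}\subset\BB$ whose \emph{depth}
$$m(P)=(p\cdot q)-\max_{r\in\BB\setminus P}(p\cdot r)$$
is positive. Distinct twins are disjoint. At a nodal valuation of type $(\alpha,\beta)$ the twins are $e_\alpha$ and $f_\beta$, of depths $m_\alpha$ and $-m_\beta$, with a starred one omitted. At any other good valuation the only possible twin is $w$.

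The next lemma is of a well-known kind; compare \cite{DDMM} and \cite[Sect. 2]{Yelton}.

\begin{lem}\label{inertia}
Let $v$ be good, with uniformizer $\varpi$, and extend it to $\bar K$. Then $X$ has semistable reduction over $L(\sqrt\varpi)$. If $\ell$ is not the residue characteristic, the toric part of $T_\ell(X)$ has a basis $(\xi_P)$ indexed by the twins, and the Lie algebra of the image of inertia is spanned by
$$N=\sum_Pm(P)N_{\xi_P},\qquad\text{where }N^2=0.$$
For $\ell=2$ we have $\bar\xi_P=P$.
\end{lem}

\begin{proof}
Over the strict henselization of $L(\sqrt\varpi)$ we can write the curve as $y^2=\prod_{b\in\BB}(x-b)$, with all $b$ integral and the roots distinct in the residue field. The special fibre is irreducible. It has a node for each residue class containing two points of $\BB$, and a cusp for a class $\{t_1,t_2,\alpha\}$.

In the case of a cusp, substitute $x=\alpha+\pi^2x'$, $y=\pi^3y'$, where $v(\pi^2)=\min(a_\alpha,b_\alpha)$. This replaces the cusp by a cubic curve attached at a separating node. The cubic is nodal if the class contains a twin, and smooth otherwise.

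We obtain a stable model $\mathcal C$ whose non-separating nodes correspond to the twins. Each of them is a loop of the dual graph, with local equation $x_1x_2=\varpi^{2m(P)}$. Let $\xi_P$ be the cohomology class of the special fibre defined by this loop. The assertions about $N$ are the Picard--Lefschetz formula \cite[Exp. XV, Sect. 3]{SGA}.

Let $P=\{p,q\}$ and $F=(x-p)/(x-q)$. At every point of the special fibre other than the node of $P$, the function $F$ is a unit with value $1$. Modulo squares it equals $\prod_{b\notin P}(x-b)$, which is a unit at that node up to a square. So $\sqrt F$ defines an \'etale double cover of $\mathcal C$ that splits over the special fibre minus the node. The only nonzero class with this property is $\bar\xi_P$. On the generic fibre the cover has class $P\ne0$.
\end{proof}

For toric dimension one the following theorem is contained in \cite[Sect. 4]{Z}. The extension to dimension two uses standard arguments.

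\begin{thm}\label{big}
Let $K$ be finitely generated. If $t$ has a nodal valuation and $\End(X)=\Z$, then $X$ has big monodromy.
\end{thm}

\begin{proof}
Let $\ell$ differ from the residue characteristic, and put $V=T_\ell(X)\otimes\bar\Q_\ell$. By the semisimplicity theorem and the Tate conjecture for endomorphisms \cite{F1,F2,Z3}, the Lie algebra of $G_{\ell,X,K}$ acts irreducibly on $V$. Over $\bar\Q_\ell$, its derived algebra $\fs\subset\fsp=\fsp(V)$ is therefore semisimple and irreducible. It contains the operator $N$, which has square zero and rank $1$ or $2$. We claim that $\fs=\fsp$.

Complete $N$ to an $\mathfrak{sl}_2$-triple in $\fs$. This grades $\fs$, $\fsp$ and $V=V_1\oplus V_0\oplus V_{-1}$, with
$$V_1=NV,\qquad\fsp_2=\operatorname{Sym}^2V_1,\qquad\fsp_{-1}\cong\Hom(V_1,V_0).$$
By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $V_1$ is an irreducible $\fs_0$-module and $V_0=\fs_{-1}V_1$. If $N$ has rank $2$, the stabilizer in $\mathfrak{gl}(V_1)$ of the line through $N\in\operatorname{Sym}^2V_1$ is commutative. So $\fs_0$ does not preserve this line, and $\dim\fs_2\ge2$. A pencil of binary quadratic forms contains a square, so we may replace $N$ by an operator of rank $1$. Then $V_0=\fs_{-1}V_1$ gives $\fs_{-1}=\fsp_{-1}$, and hence $\fs_i=\fsp_i$ for all $i\ne0$. These spaces generate a nonzero ideal of the simple algebra $\fsp$, which proves the claim. The cyclotomic character has infinite image, so $G_{\ell,X,K}$ is open in $\Gp(T_\ell(X))$.

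Suppose that $\operatorname{char}K=0$. The case $\ell=2$ shows that the Mumford--Tate group is $\Gp_{2g}$ and that the Mumford--Tate conjecture holds for $X$. The Hodge cocharacter generates $\pi_1(\Gp_{2g})=\Z$. Under these conditions the adelic Galois image is open in $\Gp_{2g}(\hat\Z)$, by \cite[Th. A]{CM}. This implies (M2) and (M3).

Suppose that $\operatorname{char}K=p>0$. The residue characteristic is then $p$, so (M2) is proved. Spread $X$ out over a smooth variety over a finite field with function field $K'$. The geometric monodromy group lies in $\Sp(T_\ell(X))$ and contains the commutators of $G_{\ell,X,K'}$. So its Zariski closure is the simply connected group $\Sp_{2g}$. By \cite[Th. 1.1 and 1.2]{CHT}, for large $\ell$ it contains a hyperspecial maximal compact subgroup of $\Sp_{2g}(\Q_\ell)$. Hence it equals $\Sp(T_\ell(X))$.
\end{proof}

\section{Cross-ratios and units}\label{units}

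Let $k$ be the algebraic closure of the prime field in $\bar K$. We use the Mordell--Lang theorem for tori in the following form. Let $W$ be an irreducible subvariety of a split torus over $\bar K$ in which the points of a finitely generated group are dense. In characteristic $0$, $W$ is a translate of a subtorus \cite{Laurent}. In characteristic $p$, it is a translate of a subvariety defined over $k$ \cite[Th. 1.1]{Hr}.

\begin{lem}\label{ML}
Let $\Gamma\subset L^*$ be a finitely generated group and let $Z\subset\RR$ have $m\ge4$ elements. Let $\mathcal P$ be the set of pairs with $[t_1,t_2;\alpha,\beta]\in\Gamma$ for all distinct $\alpha,\beta\in Z$.
\begin{itemize}
\item[(i)] Let $\operatorname{char}K=0$. If $m\ge5$, then $\mathcal P$ is finite. If $m=4$, all but finitely many $t\in\mathcal P$ satisfy $t_2=\iota(t_1)$ for an involution $\iota\in\PGL_2(L)$ that fixes two elements of $Z$ and exchanges the other two.
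\item[(ii)] Let $\operatorname{char}K>0$. If $m\ge6$ and some cross-ratio of elements of $Z$ is not in $k$, then $\mathcal P$ is finite.
\end{itemize}
\end{lem}

\begin{proof}
Map the surface of pairs to $\mathbf G_m^Z/\mathbf G_m$ by $\zeta_\alpha=(t_1-\alpha)/(t_2-\alpha)$, so that $\zeta_\alpha/\zeta_\beta=[t_1,t_2;\alpha,\beta]$. The map $\zeta$ is an immersion: $t_1$ and $t_2$ are the zero and the pole of the fractional linear function with values $\zeta_\alpha$ at three chosen roots.

Apply the Mordell--Lang theorem to the components of the closure of $\zeta(\mathcal P)$. A component of dimension one is a translate of a subtorus in case (i), and of a curve over $k$ in case (ii). A component of dimension two contains infinitely many such curves meeting the image of $\zeta$. So it suffices to show that any such curve is one of the finitely many graphs named in (i), and that none exists in case (ii).

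Such a curve gives a smooth projective curve $W$ over $k$ and two different maps $t_1,t_2:W_{\bar K}\to\PP^1$. All zeros and poles of the functions $\zeta_\alpha/\zeta_\beta$ lie in a set $W_\infty\subset W(k)$, which has two elements in case (i). By symmetry we may assume $h=\deg t_1\ge\deg t_2$; then $h>0$. For $\alpha\in Z$ put
$$D_\alpha=\min(t_1^*\alpha,\,t_2^*\alpha),\qquad d_\alpha=\deg D_\alpha,\qquad A_\alpha=t_1^*\alpha-D_\alpha .$$
The $D_\alpha$ have disjoint supports and are bounded by the pull-back of the diagonal. Hence
\begin{equation}\label{diag}
\sum_{\alpha\in Z}d_\alpha\le\deg t_1+\deg t_2\le2h.
\end{equation}
The divisors $A_\alpha$ have degrees $h-d_\alpha$, and their supports are disjoint subsets of $W_\infty$.

(i) At most two $A_\alpha$ are nonzero. So \eqref{diag} forces $Z=\{\alpha,\beta,\gamma,\delta\}$ with $d_\alpha=d_\beta=h=\deg t_2$ and $d_\gamma=d_\delta=0$. The maps $t_1,t_2$ have the same fibres over $\alpha$ and over $\beta$, so $t_2=\iota(t_1)$ for a fractional linear $\iota$ fixing $\alpha$ and $\beta$. Both maps send $W_\infty$ onto $\{\gamma,\delta\}$. They do so in opposite ways because $d_\gamma=d_\delta=0$. Thus $\iota$ exchanges $\gamma$ and $\delta$.

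(ii) By \eqref{diag}, at least three roots have $d_\alpha<h$. Choose the coordinate so that three of them are $0,1,\infty$. Let $\sigma\in\Aut(\bar K/k)$. Each $A_\alpha$ is $\sigma$-invariant, so $(t_1,{}^\sigma t_1):W_{\bar K}\to\PP^1\times\PP^1$ maps the subscheme $A_\alpha$ to the point $(\alpha,\sigma\alpha)$.

The five smallest $d_\alpha$ have sum at most $10h/m<2h$. Take a nonzero form of bidegree $(1,2)$ vanishing at the five corresponding points. Its pull-back is a section of a line bundle of degree $3h$ with more than $3h$ zeros, so it vanishes. The two projections of the image curve have equal degrees, so that curve has bidegree $(1,1)$. It passes through $(0,0)$, $(1,1)$ and $(\infty,\infty)$, hence it is the diagonal.

Since $\sigma$ was arbitrary, $t_1$ is defined over $k$, and so is every $\alpha$ with $d_\alpha<h$. If some $d_\alpha$ equals $h$, then $\deg t_2=h$, and the same argument shows that $t_2$ is defined over $k$. Then $\alpha$ is a value of $t_1$ at a solution of $t_1=t_2$, so it too is defined over $k$. Thus $Z\subset\PP^1(k)$, contrary to the hypothesis.
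\end{proof}

\begin{cor}\label{nodal}
If $K$ is finitely generated, all but finitely many pairs have a nodal valuation.
\end{cor}

\begin{proof}
Choose a finitely generated normal ring $\Lambda$ with fraction field $L$ in which $2$ and all cross-ratios of roots are units. The group $\Lambda^*$ is finitely generated \cite[Ch. 2, Sect. 7]{Lang}, and the primes of height one define good valuations. If $t$ has no nodal valuation, then all $[t_1,t_2;\alpha,\beta]$ lie in $\Lambda^*$. So Lemma \ref{ML} with $Z=\RR$ applies, unless $\operatorname{char}K>0$ and all cross-ratios of roots lie in $k$.

In that case every discrete valuation of $L$ is good. So the $[t_1,t_2;\alpha,\beta]$ lie in the finite field $L\cap k$, and they determine $t$.
\end{proof}

\section{Irreducible polynomials}\label{irred}

In the next theorem $K$ need not be finitely generated.

\begin{thm}\label{endo}
Let $u$ be irreducible, let $v$ be nodal for $t$, and suppose that $\End(X)\ne\Z$. Then $\End(X)$ has rank $2$ and $u$ has a quasi-symmetry $\tau$. Moreover, $v$ has type $(\alpha,\tau\alpha)$ for some root $\alpha$, and $m_\alpha/m_{\tau\alpha}$ is a $2$-adic unit.
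\end{thm}

\begin{proof}
The algebra $\mathcal E=\End(X)/2\End(X)$ embeds in $\End(X_2)$, and its dimension is the rank of $\End(X)$. Divide the operator $N$ of Lemma \ref{inertia} by the greatest common divisor of the depths. Its reduction is then one of
$$N_{e_\alpha},\qquad N_{f_\beta},\qquad N_{\alpha\beta}:=N_{e_\alpha}+N_{f_\beta}.$$
The last occurs exactly when the type $(\alpha,\beta)$ has no star and $m_\alpha/m_\beta$ is a $2$-adic unit. The algebra $\mathcal E$ commutes with this operator. Being normalized by $\Gal(u)$, it commutes with all its conjugates.

In the first case every $e_\gamma$ is an eigenvector of $\mathcal E$. The eigenvalues agree, because $N_{e_\delta}e_\gamma=e_\delta$ for $\gamma\ne\delta$. So $\mathcal E=\F_2$, a contradiction. The second case is symmetric.

In the third case let $\Omega$ be the $\Gal(u)$-orbit of $(\alpha,\beta)$. Each root occurs the same number $\nu$ of times as a first entry in $\Omega$, and $\nu$ times as a second entry. For $(\gamma,\delta)\in\Omega$ the image of $N_{\gamma\delta}$ has basis $e_\gamma,f_\delta$. By \eqref{pairing}, for every root $\rho$,
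\begin{equation}\label{action}
N_{\gamma\delta}e_\rho=[\rho\ne\gamma]e_\gamma+[\rho=\delta]f_\delta,\qquad
N_{\gamma\delta}f_\rho=[\rho=\gamma]e_\gamma+[\rho\ne\delta]f_\delta .
\end{equation}

Suppose that $\nu\ge2$, and take $(\gamma,\beta)\in\Omega$ with $\gamma\ne\alpha$. The image of $N_{\gamma\beta}N_{\alpha\beta}$ is $\F_2e_\gamma$. So, by transitivity, every $e_\rho$ is an eigenvector of $\mathcal E$. For any distinct roots $\rho,\gamma$ there is $(\gamma,\delta)\in\Omega$ with $\delta\ne\rho$, and then $N_{\gamma\delta}e_\rho=e_\gamma$. Again $\mathcal E=\F_2$.

Hence $\nu=1$, and $\Omega$ is the graph of a permutation $\tau$ that has no fixed points and commutes with $\Gal(u)$. Let $\phi\in\mathcal E$, and let $M_\rho$ be its matrix on the image of $N_{\rho,\tau\rho}$ in the basis $e_\rho,f_{\tau\rho}$. If $\gamma\notin\{\rho,\tau\rho,\tau^{-1}\rho\}$, then $N_{\gamma,\tau\gamma}$ takes this basis to $e_\gamma,f_{\tau\gamma}$, so $M_\gamma=M_\rho$. Thus each $M_\rho$ is shared by at least $n-2>n/2$ roots, and all of them equal one matrix $M$.

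Apply \eqref{action} to the two maps between the planes indexed by $\rho$ and $\tau\rho$. If $\tau^2\rho\ne\rho$, their matrices are $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Since $M$ commutes with both, it is scalar, and once more $\mathcal E=\F_2$. So $\tau^2=1$, and both matrices are $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. Then $M=\left(\begin{smallmatrix}\lambda&\mu\\\mu&\lambda\end{smallmatrix}\right)$, that is, $\phi=\lambda+\mu\hat\tau$.

Therefore $\mathcal E=\F_2+\F_2\hat\tau$ and $\End(X)$ has rank $2$. Lemma \ref{squares}, applied to $T'=T$ and a lift $\psi$ of $\hat\tau$, shows that $\tau$ is a quasi-symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Corollary \ref{nodal} with Theorems \ref{endo} and \ref{big}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
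Theorem \ref{main} shows that (ii) implies (i). Suppose that $F/K$ has an automorphism of order $2$. Its $(-1)$-eigenspace generates $F$, so it lies in none of the finitely many proper intermediate fields. As $K$ is infinite, this eigenspace contains a generator of $F$. The minimal polynomial of that generator has the symmetry $x\mapsto-x$, so (i) fails. For the last assertion, note that the orbits of an involution commuting with $\Gal(u)$ are blocks of imprimitivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
An extension of $v$ to $L$ is unramified and good. We have $\sum a_\alpha=v(U_1)$, $\sum b_\alpha=v(U_2)$ and $(t_1\cdot t_2)=v(D)$. So one root $\alpha$ has $a_\alpha=v(U_1)>v(D)$, which forces $b_\alpha=v(D)$. Hence $v$ is nodal. Its type is $(\alpha,*)$ unless $v(D)=0<v(U_2)$. In that case it is $(\alpha,\beta)$ with $m_\alpha=v(U_1)$ and $m_\beta=-v(U_2)$. Now apply Theorems \ref{endo} and \ref{big}.
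\end{proof}

\section{Elliptic factors}\label{elliptic}

In this section and the next, $K$ is a number field and $u$ may be reducible. The following proof combines a slope inequality for the Hodge bundle with the estimates of Masser and W\"ustholz.

\begin{thm}\label{fixedE}
Let $E$ be an elliptic curve over $\bar K$. Then $\Hom(E,J_t)=0$ for all but finitely many pairs $t\in K^2$.
\end{thm}

\begin{proof}
We may assume that $u$ is monic. All constants will depend only on $K$, $u$ and $E$. Let $h_j$ be the absolute logarithmic height of $t_j$, and put $H=2+h_1+h_2$. The stable Faltings height $h_{\rm F}(J_t)$ is $O(H)$, by comparison with the height of the moduli point \cite{F1,Pazuki}.

By \cite{MW}, the endomorphism ring of a principally polarized abelian variety of given dimension over a given number field is additively generated by elements of Rosati norm at most $c\max(1,h_{\rm F})^\kappa$, with constants $c,\kappa$. Apply this to $E\times J_t$. If $\Hom(E,J_t)\ne0$, we obtain a nonzero $\varphi:E\to J_t$ such that $d=\varphi^\dagger\varphi\in\Z$ satisfies $\log d=O(\log H)$.

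Work over a number field $F\supset L$ over which $\varphi$ is defined and $E$ and $C_t$ are semistable. Sums over the places $v$ of $F$ carry the weights $[F_v:\Q_v]/[F:\Q]$. For a regular differential $\omega$ on $C_t$ or on $E$, let $\|\omega\|_v^2=\int|\omega\wedge\bar\omega|$ at infinite $v$. At finite $v$, let $\|\omega\|_v$ be the norm given by the N\'eron model, or equivalently by the dualizing sheaf of a semistable model. The map $\varphi^*$ does not increase the finite norms, and it multiplies the infinite ones by at most $\sqrt d$. If $\varphi^*\omega\ne0$, then $\sum_v\log\|\varphi^*\omega\|_v$ depends only on $E$, by the product formula. Hence
\begin{equation}\label{lower}
\sum_v\log\|\omega\|_v^2\ge-O(\log H)\qquad\text{if }\varphi^*\omega\ne0.
\end{equation}

Put $|a|^+=\max(1,|a|_v)$ at finite $v$ and $|a|^+=(1+|a|_v^2)^{1/2}$ at infinite $v$. Let $\delta(a,b)=|a-b|_v/(|a|^+|b|^+)\le1$ be the chordal distance, and set
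$$\rho_{\alpha,v}=\max(\delta(t_1,\alpha),\delta(t_2,\alpha)),\qquad\gamma_\alpha=-\sum_v\log\rho_{\alpha,v}\ge0.$$
We write $\ll$ for an inequality up to a bounded factor that equals $1$ except above a fixed finite set of places of $\Q$. Any point is at distance $\gg1$ from all roots but the nearest one. So $\delta(t_1,t_2)\ll\prod_\alpha\rho_{\alpha,v}$. Since $-\sum_v\log\delta(a,b)=h(a)+h(b)+O(1)$, we obtain
\begin{equation}\label{gcd}
\gamma_\alpha\le\min(h_1,h_2)+O(1),\qquad\sum_{\alpha\in\RR}\gamma_\alpha\le h_1+h_2+O(1).
\end{equation}

For a set $\Psi$ of $g-1$ roots, let $\omega_\Psi=\prod_{\alpha\in\Psi}(x-\alpha)\,dx/y$. Let $\Phi(x)$ be its squared length in the chordal metric. Then
$$\Phi(x)\ll\frac{\prod_{\alpha\in\Psi}\delta(x,\alpha)^2}{|t_1|^+|t_2|^+\prod_{b\in\BB}\delta(x,b)}\ll\frac{B_v}{\min\delta(x,p)\delta(x,q)},\qquad
B_v:=\frac{\prod_{\alpha\notin\Psi}\rho_{\alpha,v}^{-1}}{|t_1|^+|t_2|^+},$$
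where the minimum is over distinct $p,q\in\BB$. To see the second inequality, let $\alpha$ be the root nearest to $x$. If $\alpha\in\Psi$, its factor in the denominator cancels. Otherwise, use that the largest of the distances from $x$ to $t_1,t_2,\alpha$ is $\gg\rho_{\alpha,v}$.

At infinite $v$, the integral of $1/(\delta(x,p)\delta(x,q))$ over the sphere is $O(1-\log\delta(p,q))$. This is $O(H)$ by Liouville's inequality in $L$. So $\|\omega_\Psi\|_v^2\ll HB_v$.

At finite $v$, the norm is the maximum of the norms at the generic points of the special fibre. Such a point lies over the Gauss point of a disc of some radius $r$. After replacing $x$ by $1/x$ if necessary, this disc lies in the unit disc, and $dx$ has norm at most $r$ at our point. A general point of the disc is at distance at least $r$ from $\BB$. Therefore $\|\omega_\Psi\|_v^2\ll B_v$.

If $\varphi^*\omega_\Psi\ne0$, these bounds and \eqref{lower} give
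\begin{equation}\label{upper}
h_1+h_2\le\sum_{\alpha\notin\Psi}\gamma_\alpha+O(\log H).
\end{equation}
By \eqref{gcd} we then have $\gamma_\alpha=O(\log H)$ for all $\alpha\in\Psi$. Now take the $g$ roots with the largest $\gamma_\alpha$. The forms $\omega_\Psi$ attached to their $(g-1)$-element subsets are a basis, so one of them has $\varphi^*\omega_\Psi\ne0$. Hence all the $\gamma_\alpha$ but one are $O(\log H)$. Then \eqref{gcd} and \eqref{upper} give $\max(h_1,h_2)=O(\log H)$. So $H$ is bounded, and Northcott's theorem finishes the proof.
\end{proof}

\section{Arbitrary polynomials}\label{red}

Without transitivity we need information at almost every root. Part of it comes from primes where three points of $\BB$ collide.

\begin{lem}\label{triple}
Let $v$ be good, and suppose that $\min(a_\alpha,b_\alpha)$ is odd. Let $\sigma$ be an inertia element with $\sigma\sqrt\varpi=-\sqrt\varpi$. Then for one of the operators $\pm\sigma$, the module $T$ is the direct sum of the generalized eigenspaces $\Pi$ and $\Pi'$ for $-1$ and $1$, and $\bar\Pi$ has basis $e_\alpha,f_\alpha$.
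\end{lem}

\begin{proof}
Put
$$Q=\sum_{\{p,q\}\subset\BB}(p\cdot q)N_{\{p,q\}}=a_\alpha N_{e_\alpha}+b_\alpha N_{f_\alpha}+(t_1\cdot t_2)N_w .$$
By Lemma \ref{kummer} and \eqref{valcr}, $\la(\bar Y_\sigma-Q)\{a,b\},\{c,d\}\ra=0$ for distinct $a,b,c,d$. For fixed $a,b$ these sets $\{c,d\}$ span $\{a,b\}^\perp$. So every $\{a,b\}$ is an eigenvector of $\bar Y_\sigma-Q$, and this operator is scalar. Hence $\pm\sigma=1+2Y$ with $\bar Y=Q$, for a suitable sign.

At least two of the three coefficients of $Q$ are odd, and $N_{e_\alpha}+N_{f_\alpha}+N_w$ is the orthogonal projection onto the plane spanned by $e_\alpha,f_\alpha$. So $Q$ is unipotent on this plane and zero on its orthogonal complement. By Lemma \ref{inertia}, $\sigma^2$ is unipotent, so $Y$ has eigenvalues $0$ and $-1$. Its Fitting decomposition is the required one.
\end{proof}

We will use the finiteness theorem for the unit equation \cite[Ch. 8]{Lang} in this form: given three points of $\PP^1(L)$ and a finite set $S$ of primes, only finitely many points of $\PP^1(L)$ are incongruent to all three at every prime outside $S$.

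\begin{proof}[Proof of Theorem \ref{general}]
Here $n\ge14$, and all but finitely many primes of $L$ are good. We discard finitely many pairs several times.

\emph{Step 1: odd intersections.} Let $\Sigma$ be the set of $s\in K\setminus\RR$ for which there are five roots $\alpha_1,\dots,\alpha_5$ with $(s\cdot\alpha_i)$ even at every good valuation. Such an $s$ lifts to an $L$-point on one of finitely many curves
$$y_i^2=c_i(x-\alpha_i)/(x-\alpha_5)\qquad(1\le i\le4).$$
These curves have genus $5$, so $\Sigma$ is finite by Faltings' theorem \cite{F1}.

Fix $t_2\in\Sigma$. By the unit equation, for all but finitely many $t_1$ there are $n-1$ points $p\in\RR\cup\{t_2\}$ such that $\{t_1,p\}$ is the only twin at some good valuation. The corresponding vectors $\xi_P$ are independent and pairwise non-orthogonal. An endomorphism $\phi$ commutes with all the $N_{\xi_P}$, so it multiplies all these vectors by the same $\lambda$. An eigenvalue of multiplicity greater than $g$ lies in $\Z$, and an endomorphism has even rank on $T$. So $\phi=\lambda$, and $t$ is not exceptional by Theorem \ref{big}. The same applies to $t_1\in\Sigma$.

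We may therefore assume $t_1,t_2\notin\Sigma$. Let $I_1$, respectively $I_2$, be the set of roots $\alpha$ for which $a_\alpha$, respectively $b_\alpha$, is odd at some good valuation. Both sets have at least $n-4$ elements. In particular they intersect.

\emph{Step 2: unused roots.} Let $Z$ be the set of roots that occur in the type of no nodal valuation. By Lemma \ref{ML}(i) we may assume that $\#Z\le4$, and that if $\#Z=4$ then $t_2=\iota(t_1)$ with $\iota$ as in that lemma.

In the latter case we may assume that $\iota\in\PGL_2(K)$, since otherwise there are at most two such pairs. As $u$ has no symmetry, some root $\epsilon$ has $\iota(\epsilon)\notin\RR$. At good valuations $t_1$ is never congruent to either of the two elements of $Z$ exchanged by $\iota$, since $t_2$ would be congruent to the other. So, by the unit equation, we may assume that $t_1\equiv\epsilon$ at a good valuation where $\iota(\epsilon)$ is congruent to no root. Thus
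\begin{equation}\label{unused}
\#Z\le4,\quad\text{and if }\#Z=4\text{ then some type contains a star.}
\end{equation}
In particular $t$ has a nodal valuation. By Theorem \ref{big}, it remains to exclude $\End(X)\ne\Z$. Assume that this inequality holds.

\emph{Step 3: blocks.} A \emph{block} is a labelled submodule $U\subset T$ of one of two kinds:
\begin{itemize}
\item the toric part at an extension of a nodal valuation, labelled by its type;
\item a module $\Pi$ from Lemma \ref{triple}, labelled $(\alpha,\alpha)$.
\end{itemize}
A block with label $(\alpha,\beta)$ has a basis lifting $e_\alpha,f_\beta$, with a starred vector omitted. The set of blocks is stable under $\Gal(K)$. Let $T'$ be their sum.

For $\gamma\in I_1$ choose a valuation with $a_\gamma$ odd. It yields a block $U_\gamma$ with label $(\gamma,\beta_\gamma)$, as follows. If $b_\gamma\ge a_\gamma$, take the block with label $(\gamma,\gamma)$. Otherwise take the toric part; then $\beta_\gamma=*$, or $b_\gamma=0$ and $m_\gamma$ is odd. The same construction applies to $I_2$. Since $I_1\cap I_2\ne\emptyset$, the space $\bar T'$ contains $w$. Hence it contains $e_\alpha$ and $f_\alpha$ for all $\alpha\notin Z$.

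All endomorphisms are defined over $L(X_4)$ \cite{Silverberg}. So $\Gal(L)$ and $\dagger$ act on $\End(X)$ through an elementary abelian $2$-group. Choose a common eigenvector $\phi\notin\Z$. If $\phi$ anticommutes with some $\sigma$ as in Lemma \ref{triple}, it maps $\Pi$ into $\Pi'$ and $\Pi'$ into $\Pi$, so it has rank at most $4$. In that case we replace it by $\phi^\dagger\phi$, which is non-scalar and fixed by $\Gal(L)$ and $\dagger$. Now $\phi$ preserves every block.

\emph{Step 4: the case where $\phi$ is scalar on $T'$.} The scalar $\lambda$ lies in $\Z$, since $T'$ has rank greater than $g$. The image of $(\phi-\lambda)^\dagger$ is a nonzero abelian subvariety whose Tate module is orthogonal to $T'$. Let $E$ be the largest such subvariety; it is defined over $L$. The group $E_2$ lies in $\bar T'^\perp$, which consists of even subsets of $Z$ and has dimension at most $3$. So $E$ is an elliptic curve.

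A nonzero sum of twins at a good valuation is $e_\alpha$, $f_\beta$, $e_\alpha+f_\beta$ or $w$. None of these is represented by a subset of $Z$. So $T_2(E)$ meets every toric part trivially, and $E$ has potentially good reduction at all good valuations. Its points of order $2$ are $L$-rational, so its Legendre parameter solves a fixed unit equation in $L$. This leaves finitely many curves $E$ over $\bar K$. By Theorem \ref{fixedE}, it leaves finitely many pairs.

\emph{Step 5: the remaining case produces a quasi-symmetry.} Suppose that $\phi$ is not scalar on $T'$. Then there is a largest $j\ge0$ such that, for some $\lambda\in\Z_2$, the element $\psi=(\phi-\lambda)/2^j$ preserves every block. By maximality, $\psi$ does not induce one and the same scalar on all $U/2U$. We have $\psi^\dagger=\pm\psi+c$ with $c\in\Q_2$. In fact $c\in\Z_2$, because the pairing takes a unit value on $T'$.

On a block with label $(\alpha,\beta)$, write the action of $\psi$ modulo $2$ as
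$$e_\alpha\mapsto pe_\alpha+rf_\beta,\qquad f_\beta\mapsto qe_\alpha+sf_\beta,$$
with $q=r=0$ if the label has a star. For two blocks, adjointness and \eqref{pairing} give
\begin{align}
(p+p'+c)[\alpha\ne\alpha']&=r[\beta=\alpha']+r'[\beta'=\alpha]&&(\alpha,\alpha'\ne*),\label{ee}\\
(s+s'+c)[\beta\ne\beta']&=q[\alpha=\beta']+q'[\alpha'=\beta]&&(\beta,\beta'\ne*),\label{ff}\\
(p+s'+c)[\alpha=\beta']&=r[\beta\ne\beta']+q'[\alpha\ne\alpha']&&(\alpha,\beta'\ne*).\label{ef}
\end{align}
On a toric block of rank two, the identity $\psi N=N\psi$ also gives $m_\alpha r\equiv m_\beta q\bmod2$. So for the blocks $U_\gamma$ we have
\begin{equation}\label{odd}
r_\gamma=1\ \text{ and }\ \beta_\gamma\ne\gamma\quad\Longrightarrow\quad q_\gamma=1.
\end{equation}

Suppose that $q=r=0$ for all blocks. Applied to three blocks with distinct first entries, \eqref{ee} shows that $c$ is even. Then all the $p$ agree by \eqref{ee}, and all the $s$ agree by \eqref{ff}. Taking $\alpha=\beta'\in I_1\cap I_2$ in \eqref{ef} gives $p=s$. This contradicts the choice of $j$.

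After exchanging $t_1$ and $t_2$ if necessary, some block therefore has $q=1$. Remove the roots in its label from $I_1$. The remaining set $I$ has at least $n-6\ge8$ elements, and \eqref{ef} gives $r_\gamma=1$ for all $\gamma\in I$. If $\beta_\gamma\ne\gamma$, then $q_\gamma=1$ by \eqref{odd}, and \eqref{ef} gives $\beta_\delta\ne\beta_\gamma$ for all $\delta\in I\setminus\{\gamma,\beta_\gamma\}$. So a root belongs to $\{\gamma,\beta_\gamma\}$ for at most two $\gamma\in I$. Each of these sets thus meets at most two others, and we can choose three that are pairwise disjoint.

For these three blocks, \eqref{ee}--\eqref{ef} show that $c$ is even, that $q=r=1$, and that they have the same $p$ and the same $s$. The label of any block is disjoint from one of the three. So the same relations show that every block has $q=r=1$, with these same $p$ and $s$. In particular no label has a star.

Now \eqref{ee} says that $\beta=\alpha'$ if and only if $\beta'=\alpha$. When $\alpha\ne\beta'$, \eqref{ef} says that $\alpha=\alpha'$ if and only if $\beta=\beta'$. Hence any two labels, viewed as sets, are equal or disjoint. Taking $\alpha=\beta'\in I_1\cap I_2$ in \eqref{ef} gives $p=s$. Subtracting an integer from $\psi$, we may assume $p=s=0$.

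Let $\tau$ exchange the two entries of each label and fix the remaining roots. It is an involution that commutes with $\Gal(u)$, and its fixed set is $Z$. Since $\#Z$ is even, \eqref{unused} gives $\#Z\le2$. Finally, $\overline{\psi z}=\hat\tau\bar z$ on every block, and hence on $T'$. By Lemma \ref{squares}, $\tau$ is a quasi-symmetry. This contradiction completes the proof.
\end{proof}

\section{Concluding remarks}\label{conclude}

Theorem \ref{main}(i) also holds for $g=2$ when $\operatorname{char}K=0$ and $\Gal(u)$ is $\mathbf A_4$ or $\mathbf S_4$. Indeed, Section \ref{local} and Lemma \ref{ML} do not use $g\ge3$. An involution $\iota$ as in Lemma \ref{ML}(i) is not defined over $K$, since its two fixed roots would form a Galois-stable set. So almost every pair has a nodal valuation. In the proof of Theorem \ref{endo} double transitivity gives $\nu=3$, whence $\End(J_t)=\Z$.

For every non-exceptional pair, the invariant-theoretic arguments recalled in \cite[Sect. 4]{Z} give the Tate conjecture for all powers of $J_t$. In characteristic $0$ they also give the Hodge conjecture for these powers.

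Over a number field one expects, for every separable $u$ of large degree, that only finitely many exceptional pairs lie outside the graphs of the symmetries. We have not proved this when $u$ has a quasi-symmetry. For irreducible $u$, Theorem \ref{endo} shows what is left. Apart from finitely many pairs, an exceptional pair has a quasi-symmetry $\tau$ such that $m_\alpha>0$ and $m_{\tau\alpha}<0$ hold at exactly the same good primes. This condition resembles the Erd\H os--Woods problem on integers with the same prime divisors. Our method does not apply to it, because it gives no control of the size of the ratios $m_\alpha/m_{\tau\alpha}$.

\begin{thebibliography}{99}

\bibitem{CHT} A. Cadoret, C.-Y. Hui, A. Tamagawa, \emph{Geometric monodromy --- semisimplicity and maximality}, Ann. of Math. \textbf{186} (2017); arXiv:1702.07017.

\bibitem{CM} A. Cadoret, B. Moonen, \emph{Integral and adelic aspects of the Mumford--Tate conjecture}, J. Inst. Math. Jussieu \textbf{19} (2020); arXiv:1508.06426.

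\bibitem{CT} A. Cadoret, A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, I}, Duke Math. J. \textbf{161} (2012).

\bibitem{SGA} P. Deligne, N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 II), Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret, A. Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. \textbf{385} (2023).

\bibitem{EEHK} J. Ellenberg, C. Elsholtz, C. Hall, E. Kowalski, \emph{Non-simple abelian varieties in a family: geometric and analytic approaches}, J. London Math. Soc. \textbf{80} (2009); arXiv:0804.2166.

\bibitem{F1} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem{F2} G. Faltings, \emph{Complements to Mordell}, in: Rational points, Vieweg, 1984.

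\bibitem{Hall} C. Hall, \emph{An open-image theorem for a general class of abelian varieties}, Bull. London Math. Soc. \textbf{43} (2011); arXiv:0803.1682.

\bibitem{Hr} E. Hrushovski, \emph{The Mordell--Lang conjecture for function fields}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{LSTX} A. Landesman, A. Swaminathan, J. Tao, Y. Xu, \emph{Surjectivity of Galois representations in rational families of abelian varieties}, Algebra Number Theory \textbf{13} (2019); arXiv:1608.05371.

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem{Laurent} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984).

\bibitem{Masser} D. Masser, \emph{Specializations of endomorphism rings of abelian varieties}, Bull. Soc. Math. France \textbf{124} (1996).

\bibitem{MW} D. Masser, G. W\"ustholz, \emph{Endomorphism estimates for abelian varieties}, Math. Z. \textbf{215} (1994).

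\bibitem{Pazuki} F. Pazuki, \emph{Theta height and Faltings height}, Bull. Soc. Math. France \textbf{140} (2012).

\bibitem{Schaefer} E. F. Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}, Math. Ann. \textbf{310} (1998).

\bibitem{Serre} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem{Silverberg} A. Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra \textbf{77} (1992).

\bibitem{Yelton} J. Yelton, \emph{Boundedness results for $2$-adic Galois images associated to hyperelliptic Jacobians}, arXiv:1703.10917.

\bibitem{Z3} Yu. G. Zarhin, \emph{Abelian varieties in characteristic $p$}, Mat. Zametki \textbf{19} (1976).

\bibitem{Z2} Yu. G. Zarhin, \emph{Families of absolutely simple hyperelliptic jacobians}, Proc. London Math. Soc. \textbf{100} (2010); arXiv:0804.4264.

\bibitem{Z} Yu. G. Zarhin, \emph{Two-dimensional families of hyperelliptic jacobians with big monodromy}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1310.6532.

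\end{thebibliography}

\end{document}
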